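\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=red]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\fX}{\mathfrak X}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Res}{Res}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\begin{document}

\title[Complete intersections in Segre varieties]{K\"ahler--Einstein metrics on complete intersections in Segre varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

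\begin{abstract}
We prove that a general Fano complete intersection in the Segre variety $\PP^a\times\dots\times\PP^a$ admits a K\"ahler--Einstein metric, for any number of factors, any codimension and any degrees. Linear sections are included. We also list the few cases in which it is not K-stable. The proof degenerates the manifold to a complete intersection with a large torus action. We identify the stability of this limit with that of a complete intersection in $\PP^a$ carrying a weight along the coordinate hyperplanes, and then interpolate in the weight. As an application, the graph of a general determinantal Cremona transformation is K\"ahler--Einstein in every dimension.
\end{abstract}

\tableofcontents

\section{Introduction}

By the work of Chen--Donaldson--Sun \cite{CDS} and Tian \cite{Ti15}, a Fano manifold carries a K\"ahler--Einstein metric exactly when it is K-polystable. This condition is hard to check, and for most classical families it is not known even whether the general member satisfies it. For threefolds the general members are treated in \cite{ACC}. For hypersurfaces in projective space one can use the Fermat example of Tian \cite{Ti00}, and Arezzo--Ghigi--Pirola \cite{AGP} extended this to certain complete intersections. The general Fano complete intersection in projective space was the subject of \cite[Problem 8]{XZ}, which has recently been solved by Campo--DeVleming--Duarte Guerreiro \cite{CDG}.

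The same question is natural in a product of projective spaces. The arguments above rest on cyclic covers, and so on equations that contain a pure power of one variable. A multilinear equation has no such term. Moreover the answer can now be negative: a divisor of bidegree $(1,1)$ in $\PP^1\times\PP^2$ is the blow-up of $\PP^2$ at a point. Positive results have been obtained for threefolds \cite{ACC}, and for some low-dimensional hypersurfaces with torus action by S\"u\ss\ \cite{Su} and Cable \cite{Ca}. We know of none in arbitrary dimension and codimension that allows multilinear equations. In this paper we answer the question for Segre varieties with factors of equal dimension.

Throughout the paper we work over $\C$, and we fix integers $a\ge1$ and $k\ge2$. We put
\[
P=(\PP^a)^k,\qquad N=a+1,\qquad L=\cO_P(d_1,\dots,d_k)\quad\text{with all }d_s\ge1 .
\]
We also fix $c\ge 1$ positive integers $e_1,\dots,e_c$, with sum $e$. A complete intersection $X$ of divisors in $|e_1L|,\dots,|e_cL|$ has $-K_X=\cO_X(r_1,\dots,r_k)$, and we always assume that
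\begin{equation}\label{fano}
r_s:=N-e\,d_s>0\qquad\text{for } s=1,\dots,k.
\end{equation}
For the Segre polarization $L=\cO(1,\dots,1)$, this is precisely the condition that $X$ be Fano.

\begin{thm}\label{main}
A general complete intersection $X\subset(\PP^a)^k$ of divisors in $|e_1L|,\dots,|e_cL|$ is K-polystable, and hence admits a K\"ahler--Einstein metric. It is K-stable except in the following cases, where $\Aut(X)$ is infinite:
\begin{enumerate}
\item $k=2$, $c\le2$, and all the divisors have bidegree $(1,1)$;
\item $k=3$ and $a=1$, so that $X$ is the del Pezzo surface of degree six.
\end{enumerate}
\end{thm}

In particular, a general linear section of $(\PP^a)^k$ is K\"ahler--Einstein whenever it is Fano. When $k=2$ and $c=a$, such a section is the graph of the birational self-map of $\PP^a$ given by the maximal minors of an $a\times(a+1)$ matrix of linear forms.

\begin{cor}\label{cremona}
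The graph of a general determinantal Cremona transformation of $\PP^a$ admits a K\"ahler--Einstein metric. It is K-stable if $a\ge3$.
\end{cor}

\begin{rem}
The example in $\PP^1\times\PP^2$ shows that the factors cannot be given arbitrary dimensions. We do not classify the K\"ahler--Einstein families in that generality, and we do not treat equations whose multidegrees are not proportional. Also, Theorem \ref{main} is a statement about the general member of each family, not about every smooth member.
\end{rem}

We now explain the method. Replacing $L$ by a root and the $e_l$ by multiples, we may and do assume that $\gcd(d_1,\dots,d_k)=1$. Let $x_{s1},\dots,x_{sN}$ be homogeneous coordinates on the $s$-th factor, and consider the sections
\[
u_i=x_{1i}^{d_1}\cdots x_{ki}^{d_k}\in H^0(P,L),\qquad i=1,\dots,N.
\]
Let $\Lambda=\{g_1=\dots=g_c=0\}\subset\PP^a$ be a smooth complete intersection of degrees $e_1,\dots,e_c$ which is transversal to the coordinate strata (Definition \ref{deftrans}). We write $H$ for its hyperplane class and $B$ for the sum of its $N$ coordinate hyperplane sections. The associated \emph{diagonal complete intersection} is
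\[
X_\Lambda=\{g_1(u)=\dots=g_c(u)=0\}\subset P .
\]
It is usually singular. It carries an action of a torus $T$ of dimension $(k-1)a$, with rational quotient $\Lambda$. Our main computation shows that the invariant $\beta=A-S$ of Fujita and Li descends exactly to this quotient.

\begin{thm}\label{transfer}
The variety $X_\Lambda$ is normal and Gorenstein. There is a real number $\theta\in[0,N-e)$ such that, with $b=1-(e+\theta)/N$, every $T$-invariant divisorial valuation $v$ on $X_\Lambda$ satisfies
\[
\beta_{X_\Lambda}(v)=A_\Lambda(w)-b\,w(B)-\theta\,S(H;w).
\]
Here $w$ is the restriction of $v$ to $\C(\Lambda)$, and the right side is zero if $w$ is trivial.
\end{thm}

Since $-(K_\Lambda+bB)\sim_{\mathbb R}\theta H$, the right side is the $\beta$-invariant of the pair $(\Lambda,bB)$. In metric terms this pair has cone angle $2\pi(1-b)$ along $B$. We do not need the value of $b$. It lies between $0$ and the log Calabi--Yau value, so the interpolation principle of Li--Sun \cite{LS} applies and gives the following.

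\begin{thm}\label{diagonal}
If $\Lambda$ is K-semistable or a point, then $X_\Lambda$ is a K-polystable Fano variety. In particular this holds for every transversal linear subspace $\Lambda$.
\end{thm}

It follows that the general member is K-semistable. To obtain a K\"ahler--Einstein metric we need polystability, and for this we determine the action of $T$ on the deformation space of $X_\Lambda$.

The paper is arranged as follows. Section \ref{prel} collects the criteria for K-stability that we use. In Section \ref{secdiag} we prove Theorems \ref{transfer} and \ref{diagonal}. In Section \ref{secdef} we study the deformations of $X_\Lambda$ and prove Theorem \ref{main}. The last section gives examples and compares the argument with earlier work.

\section{Criteria for K-stability}\label{prel}

\subsection{The $\beta$-invariant}

Let $X$ be a normal projective Gorenstein variety. A \emph{divisorial valuation} is a valuation $v=\lambda\ord_E$, where $\lambda>0$ and $E$ is a prime divisor over $X$. We write $A_X(v)$ for its log discrepancy. The value of $v$ on a section of a line bundle is computed with a local generator at the center of $v$.

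For an ample line bundle $M$, choose a basis $\{\sigma_i\}$ of $H^0(X,nM)$ compatible with the filtration by $v$, and set
\[
S_n(M;v)=\frac{\sum_i v(\sigma_i)}{n\,h^0(X,nM)},\qquad S(M;v)=\lim_{n\to\infty}S_n(M;v).
\]
The limit exists and is positive \cite{BJ}. If $-K_X$ is ample we put $\beta_X(v)=A_X(v)-S(-K_X;v)$. For the trivial valuation all these quantities are zero. A klt Fano variety is K-semistable if and only if $\beta_X(v)\ge0$ for all divisorial $v$ \cite{Fu19,Li17}.

\begin{prop}\label{criterion}
Let $X$ be a normal projective Gorenstein variety with $-K_X$ ample, acted on by a torus $T$. Suppose that $\beta_X(v)\ge0$ for every $T$-invariant divisorial valuation $v$, with equality only if $v$ is trivial on $\C(X)^T$. Then $X$ is klt and K-polystable.
\end{prop}

\begin{proof}
We have $A_X(v)\ge S(-K_X;v)>0$ for every invariant divisor on an equivariant log resolution, so $X$ is klt. By \cite[Theorem 1.4]{LWX} it is enough to check $T$-equivariant special test configurations. A nontrivial one is determined by a $T$-invariant integer valued divisorial valuation $v$, and its Futaki invariant is a positive multiple of $\beta_X(v)$ \cite{Fu19,Li17}. If this vanishes, then $v$ is trivial on $\C(X)^T$. So $v$ is the weight valuation of a one parameter subgroup of the torus acting on $X$, and the configuration is a product.
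\end{proof}

\subsection{Invariant valuations}

For a nonzero rational top form $\eta$ and $v=\lambda\ord_E$, put
\[
v^{\log}(\eta)=\lambda(\ord_E\eta+1).
\]
For the trivial valuation we put $v^{\log}(\eta)=0$. If $\omega$ is a nowhere vanishing section of $K_X\otimes M$ and $\sigma$ is a nonzero rational section of $M$, then the definition of log discrepancy reads
\begin{equation}\label{logorder}
v^{\log}(\omega/\sigma)=A_X(v)-v(\sigma).
\end{equation}

\begin{lem}\label{logform}
Let $Y$ be a variety, and let $T$ be a torus with invariant top form $\Omega_T$. Let $v$ be a $T$-invariant divisorial valuation of $\C(T\times Y)$, with restriction $w$ to $\C(Y)$. Then $w$ is divisorial or trivial, and
\[
v^{\log}(\Omega_T\wedge\eta)=w^{\log}(\eta)
\]
for every nonzero rational top form $\eta$ on $Y$.
\end{lem}

\begin{proof}
The first statement is \cite[Lemma 4.1]{BHJ}. By invariance, the value of $v$ on a sum of $T$-eigenfunctions with distinct characters is the minimum of its values on the terms. Thus $v$ is determined by $w$ and by its values on the characters of $T$.

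Suppose that $w=\lambda\ord_F$. On an open subset of a model of $Y$ meeting $F$, choose \'etale coordinates $z_1,\dots,z_\ell$ with $F=\{z_1=0\}$. The values of $v$ on $z_1$ and on the characters span a rational ray in the cocharacter space of $\C^*\times T$. This ray defines a smooth toric variety mapping to the $z_1$-line. Base change it to our open set. Its boundary then becomes a prime divisor $E$, and $v$ is a multiple of $\ord_E$. The form
\[
\Omega_T\wedge\frac{dz_1}{z_1}\wedge dz_2\wedge\dots\wedge dz_\ell
\]
has a simple pole along $E$. So if $\eta=\varphi\, z_1^{-1}dz_1\wedge\dots\wedge dz_\ell$, both sides equal $w(\varphi)$. If $w$ is trivial, the same argument with $T$ in place of $\C^*\times T$ shows that both sides vanish.
\end{proof}

\subsection{Interpolation}

The next lemma is the valuative form of the interpolation in the cone angle of \cite[Proposition 1.7]{LS}; see also \cite[Proposition 2.13]{ADL}.

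\begin{lem}\label{interp}
Let $\Lambda$ be a K-semistable Fano manifold with $-K_\Lambda\sim(N-e)H$, where $0<e<N$. Let $B\sim NH$ be a reduced simple normal crossing divisor. If $0\le\theta<N-e$ and $b=1-(e+\theta)/N$, then
\[
A_\Lambda(w)-b\,w(B)-\theta S(H;w)>0
\]
for every divisorial valuation $w$.
\end{lem}

\begin{proof}
Write $\theta=\tau(N-e)$ with $0\le\tau<1$. Then $b=(1-\tau)(N-e)/N$, and the expression equals
\[
\tau\,\beta_\Lambda(w)+(1-\tau)\Big(A_\Lambda(w)-\frac{N-e}{N}\,w(B)\Big).
\]
The first term is nonnegative. The second is positive, since $w(B)\le A_\Lambda(w)$.
\end{proof}

\subsection{Polystability of nearby fibres}

K-semistability is a Zariski open condition in families \cite{BLX,Xu20}. The K-semistable Fano varieties of given dimension and volume form an algebraic stack $\fX$. It has a good moduli space, and its closed points are the K-polystable varieties \cite{ABHX}. We need the following form of the slice theorem.

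\begin{thm}[{\cite[Theorems 1.2 and 4.12]{AHR}, \cite[Remark 2.11]{ABHX}}]\label{slice}
Let $X_0$ be a K-polystable Fano variety with local complete intersection singularities and $\Ext^2(\Omega_{X_0},\cO)=0$. Put $G=\Aut(X_0)$ and $V=\Ext^1(\Omega_{X_0},\cO)$. Then $\fX$ is smooth at $[X_0]$, and there are a smooth affine $G$-variety $U$ with a fixed point $o$, an \'etale map $[U/G]\to\fX$ sending $o$ to $[X_0]$, and an equivariant \'etale map $U\to V$ sending $o$ to $0$, with the following property. The variety parametrized by $y\in U$ is K-polystable if and only if the image of $y$ in $V$ has closed orbit, and its automorphism group is the stabilizer of that image.
\end{thm}

\begin{cor}\label{nearby}
In Theorem \ref{slice}, suppose that the identity component of $G$ is a torus $T$, and that the weights of $T$ on $V$, counted with multiplicity, sum to zero. Consider a flat family of Gorenstein Fano varieties over a smooth irreducible base, having $X_0$ as a fibre with surjective Kodaira--Spencer map. Then the general fibre is K-polystable. It is K-stable if and only if the weights of $V$ span the rational character space of $T$.
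\end{cor}

\begin{proof}
Let $V^\circ\subset V$ be the dense open set on which every weight component is nonzero. The origin lies in the relative interior of the convex hull of the weights, so each point of $V^\circ$ has closed $T$-orbit, and hence closed $G$-orbit. Its stabilizer is finite exactly when the weights span.

Near the given fibre, the base maps to $\fX$ by openness, and this map is smooth by the assumption on the Kodaira--Spencer map. So the fibre product of the base with $U$ over $\fX$ is smooth over both factors near a point above $o$. Hence a nonempty open subset of the base parametrizes varieties which come from points of $U$ lying over $V^\circ$. Now apply Theorem \ref{slice}.
\end{proof}

\section{Diagonal complete intersections}\label{secdiag}

\subsection{The coordinate ring}

Let $g_l\in\C[u_1,\dots,u_N]$ be homogeneous of degree $e_l$, for $l=1,\dots,c$. Let $\widehat\Lambda\subset\C^N$ be the cone they define, and let $Q=\bigoplus_jQ_j$ be its coordinate ring.

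\begin{defn}\label{deftrans}
We call $\Lambda$ \emph{transversal} if, at each point of $\widehat\Lambda\setminus\{0\}$, the differentials $dg_1,\dots,dg_c$ together with the $du_i$ for which $u_i=0$ are linearly independent.
\end{defn}

General $g_l$ are transversal by Bertini's theorem, and from now on $\Lambda$ is transversal. By \eqref{fano} we have $c\le e\le a$. If $c<a$, then $\Lambda$ is a Fano manifold with $-K_\Lambda=(N-e)H$, and $B$ has simple normal crossings. If $c=a$, then all $e_l$ and all $d_s$ equal $1$, and $\Lambda$ is a point with nonzero coordinates. In both cases $Q_j=H^0(\Lambda,jH)$ for $j\ge0$.

Call a monomial $x^m=\prod x_{si}^{m_{si}}$ \emph{reduced} if no $u_i$ divides it. The $u_i$ involve disjoint sets of variables, so $\C[x]$ is a free $\C[u]$-module with the reduced monomials as a basis. Hence the $f_l=g_l(u)$ form a regular sequence, and
\begin{equation}\label{free}
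R:=\C[x]/(f_1,\dots,f_c)=\bigoplus_{x^m\text{ reduced}}x^m\,Q .
\end{equation}
In this section and the next we write $X=X_\Lambda$, unless stated otherwise.

\begin{lem}\label{normal}
The ring $R$ is a normal domain, and $X$ is a normal complete intersection. For $\nu\in\Z_{\ge0}^k$ we have $H^0(X,\cO(\nu))=R_\nu$, and $H^i(X,\cO(\nu))=0$ for $i>0$.
\end{lem}

\begin{proof}
Take a point of $\operatorname{Spec}R$ at which $u\neq0$. By transversality, the columns of $(\partial g_l/\partial u_i)$ with $u_i\ne0$ have rank $c$. For these $i$ we have
\[
\frac{\partial f_l}{\partial x_{1i}}=\frac{d_1u_i}{x_{1i}}\,\frac{\partial g_l}{\partial u_i},
\]
so the point is smooth.

The locus $u=0$ has codimension $N-c$ in $\operatorname{Spec}R$, which is at least $2$ unless $c=a$. If $c=a$, then the $g_l$ are linear and all $d_s=1$. In that case $u$ is a submersion at the general point of each component of $\{u=0\}$, so these points are smooth too. By Serre's criterion $R$ is normal. Being a connected graded ring, it is a domain. The variety $X$ is the quotient of an open subset of $\operatorname{Spec}R$ by a free action of $(\C^*)^k$, so it is normal.

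Finally, resolve $\cO_X(\nu)$ by the Koszul complex on $P$. By \eqref{fano}, each of its terms is a sum of line bundles whose degrees on all factors exceed $-N$. Such bundles have no higher cohomology.
\end{proof}

\subsection{The torus action}

Let $P^\circ\subset P$ and $(\PP^a)^\circ\subset\PP^a$ be the open tori. The map $u\colon P^\circ\to(\PP^a)^\circ$ is a homomorphism. Since $d=(d_1,\dots,d_k)$ is primitive, it splits, and its kernel $T$ is a torus of dimension $(k-1)a$. This torus preserves $X$, and
\begin{equation}\label{product}
X\cap P^\circ\cong T\times\big(\Lambda\cap(\PP^a)^\circ\big).
\end{equation}
This is a dense open subset of $X$, so $\C(X)^T=\C(\Lambda)$.

To act on sections we use the torus
\[
\widetilde T=\{t\in(\C^*)^{kN}: u_i(t)=1\text{ for all }i\},
\]
which surjects onto $T$. Its character group is $\Gamma^N$, where $\Gamma=\Z^k/\Z d$ is torsion free. Let $\chi_s\in\Gamma$ be the class of the $s$-th basis vector. The weight of $x_{si}$ has $\chi_s$ in position $i$ and zero elsewhere. Distinct reduced monomials have distinct weights, so \eqref{free} is the weight decomposition of $R$. The characters of $T$ are the $(\psi_1,\dots,\psi_N)\in\Gamma^N$ with $\sum\psi_i=0$.

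The symmetric group $\mathfrak S_N$ permutes the index $i$. It need not act on $X$. However, by \eqref{free}, \emph{the weight multiplicities of each $R_\nu$ are invariant under $\mathfrak S_N$}. This is all the symmetry we shall need.

Now fix a $T$-invariant divisorial valuation $v$ on $X$, with restriction $w$ to $\C(\Lambda)$. Put
\[
\xi_{si}=v(x_{si}),\qquad \mu=\min_i v(u_i).
\]
If the minimum is attained at $i_0$, then $u_{i_0}$ generates $H$ at the center of $w$. Applying $v$ to $\varphi/u_{i_0}^j$ gives
\begin{equation}\label{vw}
v(\varphi(u))=w(\varphi)+j\mu\qquad\text{for }0\ne\varphi\in Q_j .
\end{equation}
Taking $\varphi=u_i$ and summing over $i$, we get
\begin{equation}\label{sumxi}
\sum_{s,i}d_s\,\xi_{si}=w(B)+N\mu .
\end{equation}

\subsection{The log discrepancy}

\begin{prop}\label{propA}
We have $A_X(v)=\sum_{s,i}\xi_{si}-e\mu+A_\Lambda(w)-w(B)$.
\end{prop}

\begin{proof}
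Let $\Omega_P$ and $\Omega_{\PP^a}$ be invariant top forms on the two open tori, normalized so that $\Omega_P=\Omega_T\wedge\Omega_{\PP^a}$. By adjunction,
\[
\omega_X=\Res\frac{\prod x_{si}\cdot\Omega_P}{f_1\cdots f_c}
\qquad\text{and}\qquad
\omega_\Lambda=\Res\frac{\prod u_i\cdot\Omega_{\PP^a}}{g_1\cdots g_c}
\]
are nowhere vanishing sections of $K_X\otimes\cO(r_1,\dots,r_k)$ and of $K_\Lambda\otimes\cO(N-e)$. Put $\sigma_X=u_1^{-e}\prod x_{si}$ and $\sigma_\Lambda=u_1^{-e}\prod u_i$. Under \eqref{product} we have, up to sign,
\[
\omega_X/\sigma_X=\Omega_T\wedge(\omega_\Lambda/\sigma_\Lambda).
\]
Lemma \ref{logform} and \eqref{logorder} then give
\[
A_X(v)-\sum\xi_{si}+e\,v(u_1)=A_\Lambda(w)-w(B)+e\,w(u_1).
\]
Since $v(u_1)=w(u_1)+\mu$, the formula follows.
\end{proof}

\subsection{The expected vanishing order}

Let $\mathcal M_n$ be the set of reduced exponents $m$ for which there is an integer $j=j(m)\ge0$ with
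\begin{equation}\label{degree}
\sum_i m_{si}+j\,d_s=n\,r_s\qquad\text{for all }s.
\end{equation}
By Lemma \ref{normal} and \eqref{free},
\[
H^0(X,-nK_X)=\bigoplus_{m\in\mathcal M_n}x^m\,Q_{j(m)} .
\]
Write $\langle\,\cdot\,\rangle_n$ for the average over $\mathcal M_n$ in which $m$ is counted $\dim Q_{j(m)}$ times, and put $\theta_n=\langle j\rangle_n/n$. This sequence is bounded and does not involve $v$. We fix a subsequence along which it converges, and call the limit $\theta$.

\begin{lem}\label{theta}
We have $0\le\theta<N-e$.
\end{lem}

\begin{proof}
By \eqref{degree}, $0\le j/n\le r_s/d_s=N/d_s-e$ for every $s$. This proves the lemma if some $d_s>1$.

Suppose that all $d_s=1$, and let $\epsilon>0$. If $j(m)\ge(1-\epsilon)n(N-e)$, then all entries of $m$ are at most $\epsilon nN$. The weight of $x^m$ is a character of $T$, and it determines $m$. So there are at most $C(\epsilon n+1)^{\dim T}$ such $m$, with $C$ independent of $\epsilon$ and $n$. Each is counted $O(n^{\dim\Lambda})$ times. On the other hand, $h^0(X,-nK_X)$ grows like $n^{\dim T+\dim\Lambda}$, and $\dim T\ge1$. For small $\epsilon$ and large $n$, these $m$ therefore carry at most half of the total weight. Hence $\theta\le(1-\epsilon/2)(N-e)$.
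\end{proof}

\begin{prop}\label{propS}
We have
\[
S(-K_X;v)=\sum_{s,i}\xi_{si}-e\mu-\frac{e+\theta}{N}\,w(B)+\theta\,S(H;w).
\]
\end{prop}

\begin{proof}
Since $v$ is invariant, its filtration is the direct sum of its restrictions to the weight spaces. So we obtain a compatible basis by multiplying each $x^m$ with a basis of $Q_{j(m)}$ compatible with $w$. By \eqref{vw},
\[
S_n(-K_X;v)=\frac1n\Big\langle\sum_{s,i}m_{si}\xi_{si}+j\mu+j\,S_j(H;w)\Big\rangle_n ,
\]
where the last term is zero for $j=0$.

The set $\mathcal M_n$ and the function $j$ are invariant under $\mathfrak S_N$. Thus $\langle m_{si}\rangle_n$ does not depend on $i$, and \eqref{degree} gives
\[
\frac1n\langle m_{si}\rangle_n=\frac{r_s-d_s\theta_n}{N}=1-d_s\,\frac{e+\theta_n}{N}.
\]
Next, $S_j(H;w)\to S(H;w)$ as $j\to\infty$, and $j\le nN$. The terms with bounded $j$ contribute $O(1/n)$, so
\[
\frac1n\big\langle j\,S_j(H;w)\big\rangle_n-\theta_nS(H;w)\longrightarrow0 .
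\]
Passing to the limit along our subsequence, we find
\[
S(-K_X;v)=\sum_{s,i}\xi_{si}-\frac{e+\theta}{N}\sum_{s,i}d_s\xi_{si}+\theta\mu+\theta S(H;w).
\]
It remains to substitute \eqref{sumxi}.
\end{proof}

\subsection{Proof of Theorems \ref{transfer} and \ref{diagonal}}

\begin{proof}[Proof of Theorem \ref{transfer}]
The first assertion is in Lemma \ref{normal}, and the range of $\theta$ is Lemma \ref{theta}. Subtract Proposition \ref{propS} from Proposition \ref{propA}. The terms in $\xi$ and $\mu$ cancel, and what is left is the stated formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{diagonal}]
If $w$ is trivial, then $\beta_X(v)=0$ by Theorem \ref{transfer}. Otherwise $\Lambda$ has positive dimension and $w$ is divisorial, and $\beta_X(v)>0$ by Theorem \ref{transfer} and Lemma \ref{interp}. Since $\C(X)^T=\C(\Lambda)$, Proposition \ref{criterion} applies.
\end{proof}

\section{Deformation to the general member}\label{secdef}

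We call the case $k=2$, $d=(1,1)$ the \emph{bilinear case}. From the definition of $\Gamma$, the $\chi_s$ are nonzero and distinct. Also, $\chi_s+\chi_t=0$ only in the bilinear case with $s\ne t$.

\subsection{First order deformations}

Let $\cN=\bigoplus_l\cO_X(e_lL)$ be the normal bundle of $X$ in $P$. By Lemma \ref{normal} and the Euler sequence, neither $\cN$ nor $T_P|_X$ has higher cohomology, and
\[
H^0(X,T_P|_X)=\bigoplus_{s=1}^k\mathfrak{gl}_N/\C,\qquad H^0(X,\cN)=\bigoplus_l R_{e_ld}.
\]
Since $X$ is a reduced complete intersection, its conormal sequence is exact. It gives $\Ext^2(\Omega_X,\cO)=0$ and an exact sequence
\begin{equation}\label{exact}
0\to\operatorname{Lie}\Aut(X)\to H^0(X,T_P|_X)\to H^0(X,\cN)\to V\to0,
\end{equation}
where $V=\Ext^1(\Omega_X,\cO)$. The middle map sends a vector field $\zeta$ to $(\zeta f_1,\dots,\zeta f_c)$. The $f_l$ are $\widetilde T$-invariant, so the sequence is equivariant.

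The nonzero weights of $H^0(X,T_P|_X)$ are those of the fields $x_{si}\,\partial/\partial x_{sj}$ with $i\ne j$. We call them \emph{roots}. A root has exactly two nonzero components, namely $\chi_s$ and $-\chi_s$. It has multiplicity two in the bilinear case, and multiplicity one otherwise.

\begin{lem}\label{aut}
The identity component of $\Aut(X)$ is $T$, unless we are in the bilinear case with $e=1$.
\end{lem}

\begin{proof}
It suffices to consider weight vectors $\zeta$ in the kernel of the middle map of \eqref{exact}.

First let $\zeta$ have weight zero, so that it is diagonal. It acts on $\C[u]$ as a diagonal field $\sum\lambda_iu_i\,\partial/\partial u_i$, which is tangent to $\Lambda$ and gives a section of $T_\Lambda(-\log B)$. This bundle has no nonzero sections. That is clear if $\Lambda$ is a point. If $\ell=\dim\Lambda>0$, then $K_\Lambda+B=eH$ and
\[
T_\Lambda(-\log B)\cong\Omega^{\ell-1}_\Lambda(\log B)\otimes\cO(-e),
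\]
so it follows from the logarithmic Akizuki--Nakano theorem \cite[Corollary 6.4]{EV}. Thus the field vanishes at a point of $(\PP^a)^\circ$. Hence all $\lambda_i$ are equal, and $\zeta\in\operatorname{Lie}T$.

Now let $\zeta\neq0$ have a root as its weight. Outside the bilinear case we may take $\zeta=x_{si}\,\partial/\partial x_{sj}$, and then
\[
\zeta f_l=\frac{d_s\,x_{si}u_j}{x_{sj}}\,\frac{\partial g_l}{\partial u_j}.
\]
In the bilinear case $\zeta=\alpha\,x_{1i}\,\partial/\partial x_{1j}+\alpha'x_{2j}\,\partial/\partial x_{2i}$, and
\[
\zeta f_l=x_{1i}x_{2j}\Big(\alpha\frac{\partial g_l}{\partial u_j}+\alpha'\frac{\partial g_l}{\partial u_i}\Big).
\]
Since $R$ is a domain containing $Q$, we obtain a nonzero constant vector $p\in\C^N$ with $\partial_pg_l=0$ in $Q$ for all $l$. The vector $p$ has one nonzero coordinate, or at most two in the bilinear case.

It follows that $\widehat\Lambda$ is invariant under translation by $p$. It contains $p$ and is smooth there, so it is smooth at the origin. Hence all $g_l$ are linear. By transversality at $p$, they remain independent on the coordinate subspace given by the support of $p$. They all vanish at $p$, so this subspace has dimension at least $c+1$. Therefore $c=e=1$, and we are in the bilinear case.
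\end{proof}

In the next two lemmas we exclude the bilinear case with $e=1$. By \eqref{exact} and Lemma \ref{aut}, the multiplicity of a nonzero weight in $V$ is then its multiplicity in $H^0(X,\cN)$ minus its multiplicity as a root. In particular, the set of weights of $V$ is $\mathfrak S_N$-invariant.

\begin{lem}\label{sumzero}
The weights of $T$ on $V$ sum to zero.
\end{lem}

\begin{proof}
The roots sum to zero, so it is enough to consider each $R_{e_ld}$. The sum of its weights is $\mathfrak S_N$-invariant, and so has the form $(\psi,\dots,\psi)$. The components of any one weight add up to the class of $e_ld$, which is zero in $\Gamma$. Hence $N\psi=0$, and so $\psi=0$.
\end{proof}

\begin{lem}\label{span}
The weights of $V$ span the rational character space of $T$, except in the bilinear case with $e=c=2$, and in the case $a=1$, $k=3$. In these two cases $T$ acts trivially on $V$.
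\end{lem}

\begin{proof}
As a representation of $\mathfrak S_N$, the rational character space of $T$ is $W\otimes\Gamma_\Q$, where $W$ is the standard representation of dimension $N-1$. Since $W$ is absolutely irreducible, the span of the weights of $V$ is $W\otimes E$ for some subspace $E\subset\Gamma_\Q$. This subspace contains every component of every weight of $V$. Let $e_1$ be the largest of the $e_l$. We distinguish three cases.

\emph{Case 1: $N\ge3$, and either we are not in the bilinear case or $e_1\ge2$.} Given $s$, choose $t=s$ in the bilinear case, and any $t\ne s$ otherwise. Then $\chi_s+\chi_t\ne0$, and $x_{s3}x_{t3}$ divides $u_3^{e_1}$. The monomial
\[
x_{s1}\,x_{t2}\,\frac{u_3^{e_1}}{x_{s3}x_{t3}}
\]
is a nonzero element of $R_{e_1d}$, of weight $(\chi_s,\chi_t,-\chi_s-\chi_t,0,\dots,0)$. This weight has three nonzero components, so it is not a root and it occurs in $V$. Thus $\chi_s\in E$ for all $s$.

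\emph{Case 2: the bilinear case with all $e_l=1$.} Here $\Gamma_\Q$ is a line. The nonzero weights of $H^0(X,\cN)$ are those of the $x_{1i}x_{2j}$ with $i\neq j$. These are the roots, and each occurs $c$ times. So each has multiplicity $c-2$ in $V$.

\emph{Case 3: $N=2$ and $k\ge3$.} By \eqref{fano} we have $e=1$ and all $d_s=1$. If $k=3$, the nonzero weights of $R_d$ are the six roots, each once, so $T$ acts trivially on $V$. If $k\ge4$ and $s\ne t$, then $(\chi_s+\chi_t,-\chi_s-\chi_t)$ is a nonzero weight of $R_d$ which is not a root. Hence $E$ contains all the $\chi_s+\chi_t$, and so all the differences $\chi_s-\chi_t$. These span $\Gamma_\Q$, because $\sum\chi_s=0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

In the bilinear case with $e=1$, a general divisor is isomorphic to $\{\sum x_{1i}x_{2i}=0\}$. It is homogeneous, and it is K-polystable by Theorem \ref{diagonal}. So we may exclude this case.

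By \cite[Theorem 1.3]{CDG}, a general Fano complete intersection in projective space is K-polystable. In dimension one this is trivial. We may therefore choose a transversal $\Lambda$ which is K-semistable or a point. If all $e_l=1$, then $\Lambda$ is a projective space and \cite{CDG} is not needed. By Theorem \ref{diagonal}, $X_\Lambda$ is K-polystable.

Consider the family of complete intersections parametrized by a neighbourhood of $(f_1,\dots,f_c)$ in the vector space $\bigoplus_lH^0(P,e_lL)$. This space surjects onto $H^0(X_\Lambda,\cN)$, so by \eqref{exact} the Kodaira--Spencer map is surjective. We have seen that $\Ext^2(\Omega_{X_\Lambda},\cO)=0$. By Lemmas \ref{aut} and \ref{sumzero}, the remaining hypotheses of Corollary \ref{nearby} hold. Hence the general member is K-polystable. It is smooth by Bertini's theorem, so it admits a K\"ahler--Einstein metric by \cite{CDS,Ti15}. Finally, Lemma \ref{span} and Corollary \ref{nearby} show that it is K-stable precisely outside the listed cases. \qed

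\medskip
Corollary \ref{cremona} is the bilinear case with $e=c=a$.

\section{Examples and relation to earlier work}

\begin{exmp}
Let $X\subset\PP^2\times\PP^2$ be the flag threefold $\sum x_{1i}x_{2i}=0$. Here $\Lambda$ is a line and $B$ consists of three points. For each $j<2n$ there are $6(2n-j)$ exponents in $\mathcal M_n$ with $j(m)=j$, and $\dim Q_j=j+1$. This gives $\theta=1$ and $b=1/3$. For the divisor $D=\{x_{11}=0\}$, Theorem \ref{transfer} yields $\beta_X(\ord_D)=1-\frac13-\frac12=\frac16$. This agrees with the direct computation
\[
S(-K_X;\ord_D)=\frac1{48}\int_0^26(2-t)(4-t)\,dt=\frac56 .
\]
\end{exmp}

\begin{exmp}
For $3\le c\le a$, a general linear section of $\PP^a\times\PP^a$ of codimension $c$ is a K-stable Fano manifold of dimension $2a-c$. By \eqref{exact}, such manifolds have
\[
c(N^2-c)-2(N^2-1)
\]
moduli. The diagonal members give K-polystable points of the same component of the moduli space, one for each transversal linear subspace of $\PP^a$. For $c=a$ the diagonal member is the graph of the standard Cremona transformation, which is toric.
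\end{exmp}

In dimension three, Theorem \ref{main} recovers the known results \cite{ACC} for the general members of the families 2.6, 2.12, 2.24, 2.32 and 4.1.

When $\Lambda$ is linear, $X_\Lambda$ belongs to the class of general arrangement varieties studied by Hausen--Hische--Wrobel \cite{HHW}. The idea of testing a variety with torus action on a pair structure of its quotient goes back to S\"u\ss\ \cite{Su}, who used the $\alpha$-invariant in complexity one. Cable \cite{Ca} applied it in complexity two, to diagonal hypersurfaces in a product of two projective spaces. Ilten--S\"u\ss\ \cite{IS} gave an exact criterion in complexity one, and Fujita \cite{Fu21} determined the K-stability of hyperplane arrangements. Theorem \ref{transfer} is an exact reduction which holds in any complexity, and it does not require the symmetric group to act on the variety.

\end{document}
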